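\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Exponential Bounds for Noncyclic Covers of Knot Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broaddus bounded the number of sheets in the smallest noncyclic cover of certain knot complements in terms of the crossing number $c$. We show that every nontrivial knot complement has a noncyclic cover with at most $(640c^34^c)^{\kappa}$ sheets. The recently obtained zero-free half-plane for Dedekind zeta functions allows $\kappa=8$, and the extended Riemann hypothesis allows $\kappa=2$. The cover has branching indices at most two, and for such covers exponential growth in $c$ is unavoidable. For unrestricted covers we show that the worst case is exponential in the number of tetrahedra in a triangulation, and polynomial in $c$ if the Alexander polynomial is nontrivial.
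\end{abstract}

\section{Introduction}

Throughout, $K\subset S^3$ is a nontrivial knot, $M$ is its exterior, and $G=\pi_1(M)$. Covers are connected. Since $G$ is nonabelian and residually finite \cite{Hempel}, some finite cover of $M$ is not cyclic. We ask how many sheets such a cover needs when $K$ has a diagram with $c$ crossings.

Broaddus \cite{Broaddus} gave the first bound. It is triply exponential in $c$ and applies when the JSJ pieces of $M$ are arranged in a line. Kuperberg \cite{Kuperberg} treated all knots by reducing a complex representation modulo a prime, using work of Koiran \cite{Koiran}. He obtained $\exp(\exp(\mathrm{poly}(c)))$ in general and $\exp(\mathrm{poly}(c))$ under the extended Riemann hypothesis (ERH). Baldwin and Sivek \cite{BS} showed that a uniform zero-free half-plane suffices for the second bound, and such a half-plane is now available \cite{Liu1}. As far as we know, $\exp(\mathrm{poly}(c))$ is the best bound on record, although under ERH one can extract $C^c$, with $C$ unspecified, from B\"urgisser's refinement \cite{Burgisser} of Koiran's theorem. For knots with nontrivial Alexander polynomial, Morris \cite{Morris} gave an explicit bound, exponential in a power of $c$, which uses no zeta functions.

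Here we give an explicit bound for all knots, which is $O(c^6 16^c)$ under ERH, and we control the branching of the cover. We also show that exponential growth is the truth in two senses, and we make the bound polynomial when the Alexander polynomial is nontrivial.

Two observations account for the size of the bound. The first is that representations sending meridians to involutions are cut out by only two quadrics per crossing. The second is that an isolated zero of $n$ quadrics with small coefficients generates a field whose logarithmic discriminant is at most $2^n\mathrm{poly}(n)$. The usual estimate from degree and height (see \cite[Section 2.2]{Bilu}) gives the square of this.

\section{Main Result}

Call a real number $\kappa\ge2$ \emph{admissible} if no Dedekind zeta function has a zero with $\re s>1-1/\kappa$. Building on work of OpenAI, Cureton and Thorner gave a Lean-formalized proof that $32$ is admissible (see \cite[Section 1]{BS}). The main theorem of Liu \cite{Liu1} states that no Dedekind zeta function vanishes for $\re s>0.8749$, so that $8$ is admissible. ERH is the statement that $2$ is admissible, and proofs of it have been announced (see \cite[Theorem 1.1]{Liu2}). These results are recent preprints, which we quote without verifying. We therefore keep $\kappa$ as a parameter. It enters only through Lemma \ref{prime}.

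Fix an admissible $\kappa$ and put
\begin{equation}
\Psi(N)=\left(80N^3 2^N\right)^{\kappa},\qquad
\Phi(c)=\Psi(2c)=\left(640c^3 4^c\right)^{\kappa}.
\end{equation}
A cover of $M$ will be called \emph{involutive} if the square of a meridian acts trivially on its sheets. Equivalently, the associated branched cover of $S^3$ has all branching indices at most $2$.

\begin{Thm}\label{main}
Let $K$ be any nontrivial knot with a diagram with $c$ crossings. Then $M$ has an involutive noncyclic cover with at most $\Phi(c)$ sheets, and a regular one with at most $\Phi(c)^3$ sheets.
\end{Thm}

No subexponential function can replace $\Phi$ in this statement.

\begin{Thm}\label{sharp}
For every large $c$ there is a nontrivial knot with at most $c$ crossings for which every involutive noncyclic cover has at least $\frac19(4/3)^c$ sheets.
\end{Thm}

If we count tetrahedra instead of crossings, exponential growth is the truth with no restriction on the cover. A \emph{triangulation} is a set of tetrahedra with faces glued in pairs, possibly leaving free faces. It may be an ideal triangulation or a triangulation of the compact manifold $M$.

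\begin{Thm}\label{tet}
If $M$ has a triangulation with $t$ tetrahedra, then it has a noncyclic cover with at most $\Psi(13t+13)=2^{O(t)}$ sheets. For every large $t$ there is a nontrivial knot whose exterior has a triangulation with at most $t$ tetrahedra and no noncyclic cover with fewer than $(8/7)^t$ sheets.
\end{Thm}

Finally, only knots with trivial Alexander polynomial can need more than polynomially many sheets in terms of $c$.

\begin{Thm}\label{alex}
Suppose $K$ has a diagram with $c$ crossings and its Alexander polynomial has degree $\delta>0$. Then $M$ has a noncyclic cover with at most $(22c\delta)^{\kappa}\le(22c^2)^{\kappa}$ sheets.
\end{Thm}

The $(2,\ell)$-torus knot with $\ell$ an odd prime needs $\ell$ sheets (Lemma \ref{torus}), so the worst case in Theorem \ref{alex} is $c^{\Theta(1)}$. None of the lower bounds involves $\kappa$. If no information about zeros is used at all, our proofs give Theorem \ref{main} with $\exp(O(c4^c))$ in place of $\Phi(c)$, and Theorem \ref{alex} with $\exp(O(c\log c))$.

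To prove Theorem \ref{main} we turn the diagram into $2c$ quadratic equations, solve them in a number field of small discriminant, and reduce the solution modulo a prime ideal of small norm.

\section{Topology of knot complements}

\subsection{Covers and representations}

Covers of $M$ with $n$ sheets correspond to transitive actions of $G$ on $n$ points. Since $H_1(M)\cong\Z$, every abelian quotient of $G$ is cyclic, and a cover is cyclic exactly when its monodromy group is abelian. The Wirtinger generators are conjugate, so a homomorphism defined on $G$ has abelian image exactly when they all have the same image.

\begin{Lem}\label{cover}
If $G$ acts on $n$ points with nonabelian image, then $M$ has a noncyclic cover with at most $n$ sheets. If $\rho:G\to GL_2(\F_q)$ has nonabelian image, then $M$ has a noncyclic cover with at most $q+1$ sheets and a regular one with at most $q^3$ sheets. These two covers are involutive if $\rho$ kills the square of a meridian.
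\end{Lem}

\begin{proof}
A permutation group embeds in the product of the groups it induces on its orbits. If it is nonabelian then so is one of these, which proves the first claim. If the image of $\rho(G)$ in $PGL_2(\F_q)$ were abelian it would be cyclic. Then $\rho(G)$ would be generated by scalars and one further matrix, and would be abelian. So the image is nonabelian. It acts faithfully on the $q+1$ points of the projective line and has order less than $q^3$. The remaining claims follow.
\end{proof}

Nontriviality of $K$ enters through the following theorem of Kronheimer and Mrowka \cite[Corollary 7.17]{KM}.

\begin{Lem}\label{km}
The group of a nontrivial knot has an irreducible representation in $SU(2)$ under which meridians have trace zero.
\end{Lem}

\subsection{Two quadrics for each crossing}

Regard the diagram as a connected $4$-valent graph in $S^2$ with $2c$ edges. To each complementary region $R$ attach an unknown vector $v_R$ with two coordinates, and write $[v,w]$ for the determinant. These unknowns are relatives of shadow colorings \cite{IK} and Ptolemy coordinates \cite{GTZ}.

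At a crossing, list the vectors of the four corners in cyclic order as $v_1,v_2,v_3,v_4$, so that the two edges of the overstrand separate corner $1$ from corner $2$ and corner $3$ from corner $4$. Impose
\begin{equation}\label{quad}
[v_1,v_3]+[v_2,v_4]=0,\qquad [v_1,v_4]+[v_2,v_3]=0.
\end{equation}
A solution of these $2c$ equations is \emph{proper} if $[v_R,v_{R'}]\ne0$ whenever $R$ and $R'$ share an edge, and $v_2\ne v_4$ at some crossing.

\begin{Lem}\label{regions}
A proper solution over a field $k$ gives a homomorphism $G\to GL_2(k)$ with nonabelian image which kills the square of a meridian. If $K$ is nontrivial, there is a proper solution over $\C$.
\end{Lem}

\begin{proof}
Given a proper solution, assign to each edge the linear map exchanging the vectors on its two sides. This map has square $I$ and determinant $-1$. At a crossing let $X$ exchange $v_1,v_2$, and let $Y$ exchange $v_1,v_4$. By (\ref{quad}),
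\begin{align*}
[v_2,Xv_3]&=[Xv_1,Xv_3]=-[v_1,v_3]=[v_2,v_4],\\
[v_1,Xv_3]&=[Xv_2,Xv_3]=-[v_2,v_3]=[v_1,v_4].
\end{align*}
Since $v_1,v_2$ is a basis, $Xv_3=v_4$. Thus both edges of the overstrand carry $X$. Moreover $XYX$ exchanges $v_2$ and $v_3$, so the edges of the understrand carry $Y$ and $XYX$. As $X=X^{-1}$, the Wirtinger relation holds for either sign of the crossing. Finally, $X=Y$ exactly when $v_2=v_4$, so the image is nonabelian.

For the second claim, multiply the representation of Lemma \ref{km} by the character sending a meridian to $\sqrt{-1}$. The image remains nonabelian, and the Wirtinger generator at each edge $e$ now goes to a matrix $X_e$ with $X_e^2=I$ and $\det X_e=-1$. The product of these matrices around a crossing is $(XYX)XYX=I$. Since $S^2$ is simply connected, there are invertible matrices $g_R$ with $g_{R'}=X_eg_R$ whenever $e$ separates $R$ from $R'$.

Choose $v\in\C^2$ so that no $g_Rv$ lies in an eigenline of any $X_e$. This excludes finitely many lines. Put $v_R=g_Rv$. Then adjacent regions have independent vectors. At each crossing one matrix of determinant $-1$ exchanges $v_1$ with $v_2$ and $v_3$ with $v_4$, which gives (\ref{quad}). If $v_2=v_4$ held at every crossing, all the $X_e$ would be equal and the image would be abelian.
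\end{proof}

\section{Covers from homology}

\subsection{Heights, discriminants and small primes}

For a polynomial $g$, let $\|g\|$ be the sum of the absolute values of its coefficients. The Mahler measure $\mathcal M(g)$ is the geometric mean of $|g|$ over the torus on which all variables have modulus $1$. It is multiplicative, and it is at least $1$ for a nonzero integer polynomial. For a linear form it is at least the modulus of each coefficient.

Let $P=(P_1,\dots,P_n)$ have algebraic coordinates. Let $F=\Q(P)$ have degree $d$, discriminant $D_F$ and complex embeddings $\sigma$. Let $\fa$ be the integral ideal inverse to the fractional ideal $(1,P_1,\dots,P_n)$. Put $|\sigma P|=\max(1,|\sigma P_1|,\dots,|\sigma P_n|)$ and
$$h(P)=\log\Nm\fa+\sum_\sigma\log|\sigma P|.$$
This is $d$ times the absolute logarithmic height. For a finite set $S$ of prime ideals of $F$, put $B(S)=\sum_{\fp\in S}\log\Nm\fp$. The following estimates are standard.

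\begin{Lem}\label{height}
\begin{itemize}
\item[\bf(a)] Suppose $0\ne W\in\Z[u_0,\dots,u_n]$ vanishes on the hyperplane $u_0+\sum P_ju_j=0$. Then $d\le\deg W$ and $h(P)\le\log\mathcal M(W)$.
\item[\bf(b)] If the monomials of degree at most $r$ in the $P_j$ span $F$ over $\Q$, then $\log|D_F|\le d\log d+2rh(P)$.
\item[\bf(c)] Let $g$ be an integer polynomial of degree at most $r$ with $g(P)\ne0$. Let $S$ be the set of primes at which $P$ is not integral or $g(P)$ is not a unit. Then $B(S)\le(r+1)h(P)+d\log\|g\|$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The $d$ forms $u_0+\sum\sigma(P_j)u_j$ are distinct and divide $W$. Let $\Pi$ be their product. By Gauss's lemma $(\Nm\fa)\Pi$ is a primitive integer polynomial, so it divides $W$ over $\Z$. Hence $\mathcal M(W)\ge(\Nm\fa)\mathcal M(\Pi)\ge e^{h(P)}$.

(b) Choose a basis $\omega_1,\dots,\omega_d$ of $F$ among these monomials. It lies in $\fa^{-r}$. Comparing covolumes and applying Hadamard's inequality gives
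$$|D_F|^{1/2}(\Nm\fa)^{-r}\le|\det(\sigma\omega_j)|\le d^{d/2}\prod_\sigma|\sigma P|^r.$$

(c) Every prime in $S$ divides one of the integral ideals $\fa$ and $g(P)\fa^r$. Take norms and use $|\sigma g(P)|\le\|g\|\,|\sigma P|^r$.
\end{proof}

Our only use of zeta functions is the next lemma, which is proved in Appendix \ref{primeapp}.

\begin{Lem}\label{prime}
Let $F$ be a number field of degree $d$ and $S$ a finite set of its prime ideals. If $\kappa$ is admissible, there is a prime $\fp\notin S$ with
$$\Nm\fp<e\,\Big(4\big(3+\log|D_F|+B(S)\big)\Big)^{\kappa}.$$
With no assumption on zeros, there is one with $\log\Nm\fp=O(d\log(B(S)+2))$.
\end{Lem}

\subsection{Roots of the Alexander polynomial}

We use the classical affine representations of Burde and de Rham, as Morris does in \cite{Morris}. The gain comes from the choice of the prime.

\begin{proof}[Proof of Theorem \ref{alex}]
Write the Wirtinger relations as $x_k=x_jx_ix_j^{-1}$. For $\alpha\ne0$ in a field, the affine maps $z\mapsto\alpha z+b_i$ satisfy these relations exactly when
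\begin{equation}\label{fox}
b_k=\alpha b_i+(1-\alpha)b_j
\end{equation}
at each crossing. The matrix of this system is the $c\times c$ Alexander matrix. Each of its minors of size $c-1$ equals $\Delta(\alpha)$ up to sign and a power of $\alpha$, where $\Delta$ is the Alexander polynomial, normalized to be a polynomial with $\Delta(0)\ne0$ (see \cite[Chapter 9]{Burde}). Therefore $\delta\le c-1$, and $|\Delta|\le4^{c-1}$ on the unit circle.

Let $\alpha$ be a complex root of $\Delta$ and let $F=\Q(\alpha)$. Lemma \ref{height}(a), with $W=u_1^\delta\Delta(-u_0/u_1)$, gives $d\le\delta$ and $h(\alpha)\le(c-1)\log4$. Let $S$ be the set of primes at which $\alpha$ is not a unit. Apply part (b) with $r=d-1$ and part (c) with $g(x)=x$. Since $c\ge3$ and $\log d\le c/e$, we get
$$3+\log|D_F|+B(S)\le3+d\log d+2d(c-1)\log4\le\tfrac{13}{4}c\delta.$$
Lemma \ref{prime} gives a residue field $\F_q$, with $q<e(13c\delta)^\kappa\le(22c\delta)^\kappa$, in which $\Delta$ has a nonzero root. At that root the system (\ref{fox}) has rank at most $c-2$, so it has a solution in which the $b_i$ are not all equal. Thus $G$ acts on $\F_q$ with nonabelian image, and Lemma \ref{cover} applies. The second part of Lemma \ref{prime} gives $\log q=O(c\log c)$ instead.
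\end{proof}

\section{Quadratic Equations}

\subsection{The field of an isolated zero}

In this subsection $p_1,\dots,p_n\in\Z[x_1,\dots,x_n]$ have degree at most $2$ and satisfy $\|p_i\|\le H$, where $H\ge1$. The point $P\in\C^n$ is an isolated common zero, so its coordinates are algebraic. It may be a multiple zero, and the zero set may have positive-dimensional components elsewhere.

We first need a case of the arithmetic B\'ezout inequality (compare \cite{KPS}). We prove it using Canny's deformation \cite{Canny}. For the properties of resultants see \cite[Chapter 3, Sections 2 and 3]{CLO}.

\begin{Lem}\label{bezout}
We have $[\Q(P):\Q]\le2^n$ and $h(P)\le2^n\left(\frac n2\log H+\log(n+1)\right)$.
\end{Lem}

\begin{proof}
Let $\tilde p_i=x_0^2\,p_i(x_1/x_0,\dots,x_n/x_0)$, and form the resultant
$$R(z,u)=\Res\big(x_1^2-z\tilde p_1,\ \dots,\ x_n^2-z\tilde p_n,\ u_0x_0+\dots+u_nx_n\big).$$
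This is a nonzero integer polynomial, homogeneous of degree $2^n$ in $u$. Let $W(u)z^m$ be its leading term in $z$. Then $m\le n2^{n-1}$.

An isolated zero of a holomorphic map $\C^n\to\C^n$ persists under small perturbations. So for large $z$ the equations $p_i-x_i^2/z=0$ have solutions $P(z)$ tending to $P$. We have $R(z,u)=0$ when $u_0=-\sum P_j(z)u_j$. Dividing by $z^m$ and letting $z\to\infty$ shows that $W$ vanishes on the hyperplane $u_0+\sum P_ju_j=0$. By Lemma \ref{height}(a) it remains to bound $|W(u)|$ when all $|u_j|=1$.

Suppose $|z|<1/H$, and let $(x_0,\dots,x_n)\ne0$ be a common zero of the $n$ deformed quadrics. If $\max_j|x_j|$ were attained at an index $i\ge1$, we would have $|x_i|^2\le|z|H|x_i|^2$, which is impossible. So there are no zeros with $x_0=0$, and each of the $2^n$ affine zeros $\xi$, counted with multiplicity, has all $|\xi_j|<1$. Poisson's formula gives
$$R(z,u)=\pm R_\infty(z)\prod_\xi\Big(u_0+\sum_j\xi_ju_j\Big),$$
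where $R_\infty$ is the resultant of the quadrics restricted to $x_0=0$. The polynomial $R_\infty$ has no zeros in $|z|<1/H$, and $R_\infty(0)=1$. Hence $\log|R_\infty|$ has mean zero on each circle $|z|=r<1/H$, and the geometric mean of $|R(z,u)|$ on that circle is at most $(n+1)^{2^n}$. By Jensen's formula this mean is at least $|W(u)|r^m$. Letting $r\to1/H$ gives $|W(u)|\le H^{n2^{n-1}}(n+1)^{2^n}$.
\end{proof}

Using powers of a primitive element in Lemma \ref{height}(b) would cost a second factor of $2^n$. The next lemma replaces that factor by $n$. It is a case of the interpolation results of \cite{CP}, and the proof follows the duality argument of \cite{SS}.

\begin{Lem}\label{span}
The monomials of degree at most $n$ in the $P_j$ span $\Q(P)$ over $\Q$.
\end{Lem}

\begin{proof}
The $d$ conjugates of $P$ are isolated zeros. Let $A$ be the product of the local rings of $\C[x]/(p_1,\dots,p_n)$ at these points. It is a finite-dimensional quotient of $\C[x]$. Write
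$$p_i(x)-p_i(y)=\sum_jb_{ij}(x,y)(x_j-y_j),\qquad \deg b_{ij}\le1,$$
and put $\beta=\det(b_{ij})$, so that $\deg\beta\le n$. By Cramer's rule $(x_j-y_j)\beta=0$ in $A\otimes_\C A$. Consequently the map
$$T:\mathrm{Hom}_\C(A,\C)\to A,\qquad T(\lambda)=(1\otimes\lambda)(\beta),$$
is $A$-linear. Every element of its image is represented by a polynomial of degree at most $n$.

If $\ker T\ne0$, it contains a simple submodule. Such a submodule is killed by a maximal ideal, so it is spanned by evaluation at some conjugate $Q$ of $P$. The image of this functional under $T$ is $\beta(x,Q)$. But $p_i=\sum_jb_{ij}(x,Q)(x_j-Q_j)$, so the transformation law for local residues \cite[Chapter 5, Section 1]{GH} gives
$$\mathrm{res}_Q\,\frac{\beta(x,Q)\,dx}{p_1\cdots p_n}
=\mathrm{res}_Q\,\frac{dx}{(x_1-Q_1)\cdots(x_n-Q_n)}=1.$$
The residue on the left vanishes for numerators in the ideal $(p_1,\dots,p_n)$. So $\beta(x,Q)\ne0$ in $A$, a contradiction.

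Thus $T$ is injective, and hence onto. It follows that polynomials of degree at most $n$ take arbitrary values at the conjugates of $P$. The matrix of values of the monomials at these conjugates therefore has rank $d$, which is the claim.
\end{proof}

\subsection{Solutions in small finite fields}

\begin{Thm}\label{finite}
Let $N\ge6$, and let $f_1,\dots,f_N,g$ be integer polynomials in any number of variables with
$$\deg f_i\le2,\qquad\|f_i\|\le4,\qquad\deg g\le2N+1,\qquad\|g\|\le2^{N+1}.$$
If the system $f_1=\dots=f_N=0$, $g\ne0$ has a complex solution, then it has a solution in a field $\F_q$ with $q+1\le\Psi(N)$. With no assumption on zeros, it has one with $\log q=O(N2^N)$.
\end{Thm}

\begin{proof}
We first make the solution set $U$ finite. By adding a variable $y$ and the equation $yg=1$, identify $U$ with a closed affine variety. By B\'ezout's inequality its components have degree at most $2^N(2N+2)\le4^N$. If $U$ is infinite, some original variable $x_j$ is nonconstant on a component. Cutting that component by general hyperplanes gives an irreducible curve of degree at most $4^N$ on which $x_j$ is nonconstant. The function $x_j$ maps the smooth projective model of this curve onto the projective line, and at most $4^N$ points of the model lie at infinity. So $x_j$ omits at most $4^N$ values on $U$, and it takes some value in $\{0,1,\dots,4^N\}$. Substitute this value for $x_j$. Degrees do not increase, so we may repeat until $U$ is finite and nonempty. At that stage
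$$\|f_i\|\le4\cdot4^{2N},\qquad\|g\|\le2^{N+1}4^{N(2N+1)}.$$

Let $n$ variables remain, and take $P\in U$. It is an isolated zero of the $f_i$, so $n\le N$. Suppose $n\ge1$. We choose integer combinations $p_1,\dots,p_n$ of the $f_i$ so that every component of $\{p_1=\dots=p_k=0\}$ through $P$ has dimension $n-k$. Given $p_1,\dots,p_k$ with $k<n$, there are at most $2^k$ such components. None lies in the zero set of all the $f_i$, so the coefficient vectors of combinations vanishing on a given one form a proper subspace of $\C^N$. The grid $\{0,\dots,2^N\}^N$ is not covered by $2^N$ hyperplanes, so we can take the coefficients of $p_{k+1}$ from this grid. Then $P$ is an isolated zero of $p_1,\dots,p_n$, and $\|p_i\|\le4N2^{5N}\le2^{6N}$.

By Lemma \ref{bezout}, the field $F=\Q(P)$ has degree $d\le2^N$, and
$$h(P)\le2^N\big(3N^2\log2+\log(N+1)\big)\le2.2\,N^22^N.$$
By Lemma \ref{span}, monomials of degree at most $N$ span $F$. These statements also hold when $n=0$, with $F=\Q$ and $h(P)=0$. Let $S$ be the set in Lemma \ref{height}(c). Parts (b) and (c) of that lemma give
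\begin{align*}
3+\log|D_F|+B(S)&\le3+(4N+2)h(P)+d\log d+d\log\|g\|\\
&\le3+2^N\big(8.8N^3+4.4N^2+(2N+1)^2\log2\big)\\
&\le11N^32^N,
\end{align*}
where the last step uses $N\ge6$. Lemma \ref{prime} provides $\fp\notin S$ of norm $q<e(44N^32^N)^\kappa$. Since $\kappa\ge2$ and $(80/44)^2>3$, we have $q+1\le\Psi(N)$. The second part of that lemma gives $\log q=O(N2^N)$ instead. In either case $P$ is integral at $\fp$ and $g(P)$ is a unit there, so $P$ reduces to a solution in $\F_q$.
\end{proof}

\section{Assembling the Covering Space}\label{assemble}

\begin{proof}[Proof of Theorem \ref{main}]
Since $K$ is nontrivial, $N=2c\ge6$. Let $f_1,\dots,f_N$ be the left sides of (\ref{quad}). Each has degree at most $2$, and $\|f_i\|\le4$. By Lemma \ref{regions} there is a proper complex solution. Choose a crossing and a coordinate of $v_2-v_4$ at that crossing which is nonzero on this solution. Let $g$ be the product of that coordinate with the $2c$ determinants $[v_R,v_{R'}]$, one for each edge. Then $\deg g\le2N+1$ and $\|g\|\le2^{N+1}$.

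Theorem \ref{finite} gives a solution with $g\ne0$ over a field $\F_q$ with $q+1\le\Psi(2c)=\Phi(c)$. This solution is proper, so Lemmas \ref{regions} and \ref{cover} supply both covers.
\end{proof}

The same method applies to an arbitrary presentation.

\begin{Lem}\label{pres}
Let $\Gamma$ have a presentation with $a$ generators and relators of total length $b$, and let $N\ge\max(6,a+4b)$. If $\Gamma$ has a nonabelian representation in $SL_2(\C)$, then it has one in $SL_2(\F_q)$ with $q+1\le\Psi(N)$.
\end{Lem}

\begin{proof}
Give each generator an unknown matrix $X$, impose $\det X=1$, and write $X^{-1}$ as the adjugate. For a relator with letters $Y_1,\dots,Y_k$, introduce matrices $W_1,\dots,W_{k-1}$ and impose $W_j=W_{j-1}Y_j$ for $1\le j\le k$, where $W_0=W_k=I$. This gives $a+4b$ equations of degree at most $2$ and norm at most $3$. Pad the list with zeros to reach $N$. For $g$ take an entry of $XX'-X'X$, for two generators, which is nonzero at the given representation. Now apply Theorem \ref{finite}.
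\end{proof}

A triangulation with $t$ tetrahedra has a dual $2$-complex with $t$ vertices and at most $2t$ edges, and the $2$-cells run over each edge at most three times. Collapsing a spanning tree gives a presentation with $a\le t+1$ and $b\le3t+3$. Lemmas \ref{km}, \ref{pres} and \ref{cover} now prove the upper bound in Theorem \ref{tet}. In the same way, Lemma \ref{pres} improves $e^{\mathrm{poly}(t)}$ to $e^{O(t)}$ in the other two cases treated in \cite{BS}, hyperbolic manifolds and homology spheres other than $S^3$.

We also get a subexponential bound for diagrams with $o(c)$ twist regions.

\begin{Cor}
If the $c$ crossings of a diagram of $K$ lie in $\tau$ twist regions, then $M$ has a noncyclic cover with at most $(2c/\tau)^{O(\kappa\tau)}$ sheets.
\end{Cor}

\begin{proof}
In a twist region with $c_i$ crossings, let $x,y$ be the meridians at one end, with the two strands oriented in parallel. A full twist conjugates both by $(xy)^{\pm1}$. So the meridians at the other end are words of bounded length in $x$, $y$ and $(xy)^{\lfloor c_i/2\rfloor}$. Repeated squaring defines this power with $O(\log 2c_i)$ generators and relators of bounded length. Hence $G$ has a presentation with $a+b=O(\sum\log2c_i)=O(\tau\log(2c/\tau))$. Apply Lemmas \ref{km}, \ref{pres} and \ref{cover}.
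\end{proof}

\section{Two-Bridge Knots and Torus Knots}

Both exponential lower bounds need large primes with short continued fractions. Huang \cite[Theorem 1.6]{Huang}, improving on Bourgain and Kontorovich \cite{BK}, proved the following. For some $\eta>0$, all but $O(ye^{-\eta\sqrt{\log y}})$ of the integers in $[y/2,y]$ are denominators of reduced fractions whose partial quotients lie in $\{1,\dots,5\}$.

\begin{Lem}\label{cf}
For every large $n$ there are an odd prime $\ell\ge\frac19(4/3)^n$ and an integer $2\le a<\ell$ such that $\ell/a=[a_1;a_2,\dots,a_k]$ with all $a_i\ge1$ and $\sum a_i\le n$.
\end{Lem}

\begin{proof}
Put $y=(4/3)^{n-5}$. By the prime number theorem, the primes in $[y/2,y]$ outnumber the exceptions above when $n$ is large. So there are a prime $\ell$ in this interval and a reduced fraction $\ell/a=[a_1;\dots,a_k]$ with all $1\le a_i\le5$. We have $a\ge\ell/6\ge2$ and $\ell\ge y/2\ge\frac19(4/3)^n$.

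The number $\ell$ is the upper left entry of the product of the matrices $\left(\begin{smallmatrix}a_i&1\\1&0\end{smallmatrix}\right)$. Grouping these in pairs gives $\ell\ge\prod_{i\le k/2}(a_{2i-1}a_{2i}+1)$. One checks that $uv+1\ge(4/3)^{u+v}$ for integers $1\le u,v\le5$. Therefore $y\ge\ell\ge(4/3)^{\sum a_i-5}$, and $\sum a_i\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Lemma \ref{cf} with $n=c$, and let $K$ be the two-bridge knot with fraction $\ell/a$. It has a diagram with $\sum a_i\le c$ crossings, its group is generated by two meridians, and its double branched cover is a lens space with group $\Z/\ell$ (see \cite[Chapter 12]{Burde}). Killing the square of a meridian therefore leaves the dihedral group of order $2\ell$. The monodromy group of an involutive cover is a quotient of this group, and every proper quotient is cyclic. So the monodromy group of an involutive noncyclic cover contains a permutation of prime order $\ell$, and there are at least $\ell$ sheets.
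\end{proof}

\begin{Lem}\label{torus}
If $\ell$ is prime, every noncyclic cover of the exterior of the $(\ell,a)$-torus knot has at least $\ell$ sheets.
\end{Lem}

\begin{proof}
The group is $\langle x,y\mid x^\ell=y^a\rangle$. In an action on fewer than $\ell$ points, the image of $x$ has order prime to $\ell$. It is then a power of the image of $x^\ell=y^a$, so $y$ generates the monodromy group.
\end{proof}

Appendix \ref{torusapp} shows that, for $\ell$ and $a$ as in Lemma \ref{cf}, the exterior of the $(\ell,a)$-torus knot has a triangulation with at most $2n+t_0$ tetrahedra, where $t_0$ is an absolute constant. Take $n=\lfloor(t-t_0)/2\rfloor$. Since $\sqrt{4/3}>8/7$, we have $\ell\ge(8/7)^t$ for large $t$. Lemma \ref{torus} then completes the proof of Theorem \ref{tet}.

\section{Conclusions}

Given any admissible $\kappa$, we now know the type of growth in the worst case for three forms of the problem. It is $2^{\Theta(c)}$ for involutive covers, $2^{\Theta(t)}$ for arbitrary covers in terms of tetrahedra, and $c^{\Theta(1)}$ for arbitrary covers when the Alexander polynomial is nontrivial.

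We have not determined the growth in $c$ for arbitrary covers of arbitrary knots. The bounds proved here leave it between linear and $\Phi(c)$, and it may well be polynomial. By Theorem \ref{alex} this question concerns only knots with Alexander polynomial $1$. By Theorems \ref{sharp} and \ref{tet}, a subexponential bound for all knots must allow branching indices greater than $2$, and must use more about a diagram than the size of the triangulation it provides.

\appendix
\section{Appendices}

\subsection{A prime ideal of small norm}\label{primeapp}

The argument is the usual one with the explicit formula, with the constants tracked. See \cite[Chapter 5]{IwKo} for the analytic facts used.

\begin{proof}[Proof of Lemma \ref{prime}]
Write $B=B(S)$, $L=3+\log|D_F|$ and $\theta=1-1/\kappa$. Put $x=(4(L+B))^\kappa$, so that $x\ge144$. Let $\varphi(y)=\max(0,1-|y|)$ and
$$k(s)=\int\varphi(y)e^{sy}\,dy=\frac{e^s-2+e^{-s}}{s^2}.$$
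Integrate $-(\zeta_F'/\zeta_F)(s)x^sk(s)$ along $\re s=2$ and move the line to the left. This gives
\begin{equation}\label{explicit}
\Sigma:=\sum_{\fp}\sum_{j\ge1}\varphi\Big(\log\frac{\Nm\fp^j}{x}\Big)\log\Nm\fp
=k(1)x-\sum_\rho k(\rho)x^\rho-\sum_{j\ge0}m_jk(-j)x^{-j}.
\end{equation}
Here $\rho$ runs over the nontrivial zeros, and $m_j\le d$ is the order of vanishing of $\zeta_F$ at $-j$. Since $k(-j)\le e^j$, the last sum is at most $2d$.

For a nontrivial zero we have $|k(\rho)|\le k(1)<1.09$ and $|\rho^2k(\rho)|<5.09$. As $|1+\rho|^2\le3+|\rho|^2$, it follows that $|k(\rho)|\le8.4\,|1+\rho|^{-2}$. Let $\xi$ be the completed zeta function multiplied by $s(s-1)$. The symmetry $\rho\mapsto1-\rho$ and the Hadamard product give
$$\sum_\rho\frac1{|1+\rho|^2}=\sum_\rho\frac1{|2-\rho|^2}
\le\sum_\rho\re\frac1{2-\rho}=\frac{\xi'}{\xi}(2)\le\frac L2-0.7d.$$
In the last step we used that $(\zeta_F'/\zeta_F)(2)<0$, and that the gamma factor of a real or complex place has logarithmic derivative at $2$ less than $-0.86$ or $-1.41$, respectively. Now $k(1)>1.08$, $|x^\rho|\le x^\theta$ and $x=4x^\theta(L+B)$. So (\ref{explicit}) yields
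$$\Sigma\ge4.32\,x^\theta(L+B)-4.2\,x^\theta L+5.88\,dx^\theta-2d>4B.$$

On the other hand, a prime with $\log\Nm\fp=\lambda$ contributes to $\Sigma$ at most
$$\lambda\sum_{j\in\Z}\varphi(j\lambda-\log x)\le\lambda+\int\varphi=\lambda+1\le2.5\lambda,$$
because $\lambda\ge\log 2$. The primes of $S$ thus contribute at most $2.5B$. Hence some $\fp\notin S$ contributes, and its norm is less than $ex$.

For the last assertion, the rational primes below $S$ have product at most $e^B$. By Chebyshev's estimate some prime $p=O(B+1)$ is not among them. Any $\fp$ above $p$ has norm at most $p^d$.
\end{proof}

\subsection{Triangulating a torus knot complement}\label{torusapp}

We use the standard layering construction. Finer complexity estimates are in \cite{FW}.

Write $S^3=V_0\cup(T\times[0,1])\cup V_1$, where $T$ is a torus and the solid tori $V_0,V_1$ have meridians of slopes $0$ and $\infty$. Let $K\subset T\times\{\frac12\}$ have slope $\ell/a$, with $\ell$ and $a$ as in Lemma \ref{cf}. One-vertex triangulations of $T$ correspond to triangles of the Farey tessellation, and diagonal flips correspond to adjacency. Let $\mathcal T_0$ be the triangulation with slopes $0,1,\infty$. The continued fraction of $\ell/a$ gives a sequence of at most $\sum a_i\le n$ flips from $\mathcal T_0$ to a triangulation $\mathcal T$ with an edge of slope $\ell/a$.

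Let $Y$ be the exterior of $K$ in $T\times[0,1]$. The group $GL_2(\Z)$ acts transitively on Farey triangles with a marked vertex. So $Y$, with $\mathcal T$ marked on $T\times\{0,1\}$, does not depend on $\ell$ and $a$ up to homeomorphism. Fix once and for all a triangulation of $Y$ extending these two copies of $\mathcal T$, and triangulations of $V_0$ and $V_1$ extending $\mathcal T_0$. Let $t_0$ be the total number of tetrahedra in the three.

Layering one tetrahedron on a boundary edge performs a flip. Thus at most $n$ further tetrahedra on each $V_i$ change its boundary triangulation to $\mathcal T$. Gluing both solid tori to $Y$ triangulates the exterior of $K$ with at most $2n+t_0$ tetrahedra.

\end{document}
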